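# A counting proof of the finiteness theorem for derived-indecomposable solutions of the Yang–Baxter equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colazzo, Ferrara and Trombetti proved that the structure skew brace of a finite derived-indecomposable solution has property (BS), the brace analogue of having boundedly finite conjugacy classes. We prove this directly from the defining relations, with an explicit bound: every commutator has degree zero, and sorting words shows that only finitely many elements have degree zero. The same count determines exactly which finite solutions have the property. It also leads to short proofs of the main structural theorems on such skew braces.

## 1. Introduction

The main theorem of Colazzo, Ferrara and Trombetti on derived-indecomposable solutions is the following. Definitions are recalled in Section 2.

**Theorem** ([CFT, Theorem 4.5]). *If $(X,r)$ is a finite non-degenerate derived-indecomposable solution, then its structure skew brace $B$ has property (BS).*

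### Previous work

The simplest earlier proof I know is the one in [CFT]. It combines three outside results:

1. a theorem of Jespers, Kubat, Van Antwerpen and Vendramin [JKVV, Theorem 6.2], which gives that $B*B$ is finite;
2. an adaptation of the proof of [JKV, Theorem 2.7], which gives that $(B,+)$ is central-by-finite;
3. Schur's theorem, which then gives that $[B,B]_+$ is finite.

It concludes by applying the characterization of (BS) in [CFT, Theorem 4.2]. Later related work studies weaker finiteness conditions that hold for every finite solution [CPV], and relative BFC theorems for finite skew braces [MSTY].

### What is new

The proof in Section 3 keeps only the elementary sorting of words that underlies item 2, and proves it in full. Items 1 and 3 and the characterization of (BS) are no longer needed. The only input is the standard construction of the structure skew brace. The conclusion is also quantitative.

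**Theorem 1.** *Let $(X,r)$ be a finite non-degenerate solution whose derived solution $(x,y)\mapsto(y,\eta_y(x))$ is indecomposable. Let $n=|X|$, and choose $d\ge1$ with $\eta_y^d=\mathrm{id}$ for all $y\in X$. Then the structure skew brace $B$ has an ideal $K$ with*
$$|K|\le d^{\,n-1}$$
*that contains $a*b$, $[a,b]_+$ and $[a,b]_\circ$ for all $a,b\in B$. In particular, $B$ has property (BS).*

Sections 4 and 5 are not needed for Theorem 1. Section 4 gives a necessary and sufficient condition on a finite solution for (S) or (BS), and recovers the partial converse [CFT, Theorem 4.4]. Section 5 reproves the other results that [CFT] calls main results: those on finite generation, torsion and the analogue of Neumann's theorem.

The individual devices are known:

- The sorting argument is the one behind Dietzmann's lemma. For solutions, the resulting form of words appears in [JKV, Remark 2.3 and Theorem 2.7].
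- Central powers of generators, constant on orbits, are used in [GHV] and [LV].
- The degree map and the identity $\deg(a*b)=0$ appear in [JKVV, Example 5.3].

The simplification is that together they bound all three kinds of commutator in one count.

## 2. Definitions

A *skew brace* is a set $B$ with two group operations satisfying $a\circ(b+c)=a\circ b-a+a\circ c$. Neither operation is assumed commutative. The formula $\lambda_a(b)=-a+a\circ b$ defines a homomorphism $\lambda:(B,\circ)\to\operatorname{Aut}(B,+)$. Put
$$a*b=\lambda_a(b)-b,\qquad [a,b]_+=a+b-a-b,\qquad [a,b]_\circ=a\circ b\circ a^{-1}\circ b^{-1}.$$
The additive subgroup generated by all $a*b$ is written $B*B$. *Ideals* are the kernels of skew brace homomorphisms.

For $a\in B$, consider the four functions
$$b\mapsto a*b,\qquad b\mapsto[b,a]_+,\qquad b\mapsto b*a,\qquad b\mapsto[b,a]_\circ. \tag{1}$$
The skew brace has *property (S)* if, for every $a$, these functions take finitely many values. It has *property (BS)* if the numbers of values are bounded independently of $a$.

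This agrees with [CFT]. The zero sets of the first two functions are the subgroups $\operatorname{Fix}^r(a)$ and $C_a^+$ of $(B,+)$. Those of the last two are the subgroups $\operatorname{Fix}^l(a)$ and $C_a^\circ$ of $(B,\circ)$. In each case the fibres are the cosets, so the number of values is the index. The definitions in [CFT] ask that $\operatorname{Fix}^r(a)\cap C_a^+$ and $\operatorname{Fix}^l(a)\cap C_a^\circ$ have finite, respectively bounded, index. These are the same conditions.

A *solution* is a non-empty set $X$ with a bijection $r(x,y)=(\sigma_x(y),\tau_y(x))$ of $X^2$ that satisfies the braid relation. All our solutions are finite and *non-degenerate*, meaning that all $\sigma_x$ and $\tau_y$ are bijective. With $J(x,y)=(x,\sigma_x(y))$, the *derived solution* is $r'=JrJ^{-1}$. Explicitly,
$$r'(x,y)=(y,\eta_y(x)),\qquad \eta_y(x)=\sigma_y\bigl(\tau_{\sigma_x^{-1}(y)}(x)\bigr).$$
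Each $\eta_y$ is a permutation of $X$, since $r'$ is bijective.

A solution is *decomposable* if $X$ has a partition into non-empty sets $Y,Y'$ such that the solution maps each of $Y\times Y$ and $Y'\times Y'$ into itself. It is *derived-indecomposable* if $r'$ is not decomposable. In that case the group $\langle\eta_y:y\in X\rangle$ is transitive on $X$, since otherwise an orbit and its complement would decompose $r'$.

The *structure skew brace* $B=G(X,r)$ is constructed in [LYZ, So, GV]; see also [CFT, Section 2.1]. We use only the following features of that construction:
$$(B,+)=\langle\, X\mid x+y=y+\eta_y(x)\ \text{ for }x,y\in X\,\rangle, \tag{2}$$
$$X\text{ generates }(B,\circ),\quad\text{and}\quad\lambda_x(y)=\sigma_x(y)\ \text{ for }x,y\in X. \tag{3}$$
We use the same symbol for a letter of $X$ and its image in $B$. The map $X\to B$ need not be injective.

## 3. Proof of Theorem 1

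**Step 1: commutators have degree zero.** By (2), there is a homomorphism $\deg:(B,+)\to\mathbb Z$ sending every letter to $1$. By (3), each $\lambda_x$ preserves degree, and hence so does each $\lambda_a$. Therefore
$$\deg(a\circ b)=\deg(a+\lambda_a(b))=\deg a+\deg b .$$
So $K=\ker(\deg)$ is an ideal containing all $a*b$, $[a,b]_+$ and $[a,b]_\circ$.

**Step 2: a central element.** By (2), $-y+x+y=\eta_y(x)$ for all letters $x,y$. Since $\eta_y^d=\mathrm{id}$, the element $dy$ is central in $(B,+)$. By transitivity, all letters are conjugate in $(B,+)$. Hence $z=dy$ does not depend on $y$.

**Step 3: sort and count.** Order the letters as $x_1<\dots<x_n$. Since $-y=-z+(d-1)y$, every $b\in B$ can be written as
$$b=mz+y_1+\dots+y_\ell,\qquad m\in\mathbb Z,\quad y_i\in X.$$
Choose the word $y_1\dots y_\ell$ as short as possible, and then lexicographically first.

This word is non-decreasing. Indeed, an adjacent pair $x+y$ with $x>y$ could be replaced by $y+\eta_y(x)$, giving an earlier word. Also, no letter occurs $d$ or more times, since $d$ adjacent copies could be absorbed into $mz$. Thus
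$$b=mz+e_1x_1+\dots+e_nx_n,\qquad 0\le e_i<d.$$
If $b\in K$, then $md+e_1+\dots+e_n=0$, so $e_1,\dots,e_{n-1}$ determine both $e_n$ and $m$. Hence $|K|\le d^{n-1}$.

All the functions (1) take their values in $K$, so $B$ has (BS). ∎

## 4. Exactly which solutions have the property

Steps 2 and 3 work with any number of orbits.

**Lemma 2.** *Let $X$ be a set of $n$ elements. Let $(\eta_y)_{y\in X}$ be permutations of $X$ with $\eta_y^d=\mathrm{id}$, generating a group with orbits $X_1,\dots,X_k$. Let $A$ be the group with presentation (2). Then the homomorphism $\operatorname{Deg}:A\to\mathbb Z^k$ sending the letters in $X_j$ to the $j$-th basis vector has kernel of order at most $d^{n-k}$.*

*Proof.* The map $\operatorname{Deg}$ respects the relations, so it is well defined. As in Step 2, $z_j=dy$ is central and independent of $y\in X_j$. As in Step 3, every element has the form
$$m_1z_1+\dots+m_kz_k+e_1x_1+\dots+e_nx_n,\qquad m_j\in\mathbb Z,\quad 0\le e_i<d.$$
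It lies in the kernel exactly when $m_jd+\sum_{x_i\in X_j}e_i=0$ for every $j$. The $j$-th equation has $d^{|X_j|-1}$ solutions. ∎

I have not seen the next criterion stated. It is closely related to the rank computations in [LV], on which the proof of [CFT, Theorem 4.4] relies.

**Theorem 3.** *For a finite non-degenerate solution with structure skew brace $B$, the following are equivalent:*

- *(a) $B$ has (S).*
- *(b) Every $\sigma_x$ maps every orbit of $\langle\eta_y:y\in X\rangle$ to itself.*
- *(c) $B$ has (BS).*

*Proof.* (a)⇒(b). For $x,y\in X$ and $m\in\mathbb Z$,
$$\operatorname{Deg}\bigl(x*(my)\bigr)=m\bigl(\operatorname{Deg}\sigma_x(y)-\operatorname{Deg}y\bigr).$$
The left side takes finitely many values as $m$ varies. So $\operatorname{Deg}\sigma_x(y)=\operatorname{Deg}y$, which is (b).

(b)⇒(c). By (b), each $\lambda_x$ preserves $\operatorname{Deg}$. As in Step 1, the functions (1) then take their values in $\ker(\operatorname{Deg})$. This kernel is finite by Lemma 2.

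(c)⇒(a) is immediate. ∎

**Corollary 4** ([CFT, Theorem 4.4]). *If $G(X,r)$ has (S), then $r$ is decomposable if and only if $r'$ is.*

*Proof.* Suppose $Y,Y'$ decompose $r$. Then $J$ maps each of the finite sets $Y\times Y$ and $Y'\times Y'$ into itself, and hence onto itself. So $Y,Y'$ decompose $r'=JrJ^{-1}$.

Suppose $Y,Y'$ decompose $r'$. Each $\eta_y$ permutes the part containing $y$, and hence also the other part. So $Y$ and $Y'$ are unions of orbits. By Theorem 3(b), $J$ permutes $Y\times Y$ and $Y'\times Y'$. Thus $Y,Y'$ decompose $r=J^{-1}r'J$. ∎

## 5. The structural theorems

In this section $B$ is an arbitrary skew brace. Every $\lambda$-invariant additive subgroup is a sub-skew brace, because $a\circ b=a+\lambda_a(b)$ and $a^{-1}=-\lambda_{a^{-1}}(a)$.

### Finite generation

The next result is [CFT, Theorem 3.13] when $B$ has (S). Its extension to finite $\lambda$-orbits is due to [CPV].

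**Theorem 5.** *Suppose that all $\lambda$-orbits in $B$ are finite, as is the case under (S). Then finite generation of $B$ as a skew brace, of $(B,+)$, and of $(B,\circ)$ are equivalent.*

*Proof.* Generators of either group generate the skew brace.

Conversely, enlarge a finite generating set of the skew brace to a finite $\lambda$-invariant set $Y=-Y$. Then $\langle Y\rangle_+$ is a sub-skew brace, so it equals $B$. For every $a\in B$,
$$a\circ Y=a+\lambda_a(Y)=a+Y.$$
By induction on $m$, every sum of $m$ elements of $Y$ is a $\circ$-product of $m$ elements of $Y$. So $Y$ generates both groups. ∎

### Torsion

The classical facts we need, due to Schur, Dietzmann and Neumann, follow from Lemma 2.

**Lemma 6.** *Let a group $H$ be generated by a finite conjugation-invariant set $Y$. Then $[H,H]$ is finite. If the elements of $Y$ have finite order, then $H$ is finite.*

*Proof.* Apply Lemma 2 to $Y$, with $\eta_y(x)=-y+x+y$. The resulting group $A$ maps onto $H$, and $[A,A]$ lies in the finite group $\ker(\operatorname{Deg})$. Under the extra hypothesis, $H/[H,H]$ is a finitely generated abelian torsion group, so it is finite too. ∎

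**Theorem 7** ([CFT, Theorem 3.18]). *Let $B$ have (S), and let $T$ be the set of elements of finite additive order. Then $T$ is an ideal, and it is also the set of elements of finite multiplicative order. On $B/T$ the two operations coincide and define a torsion-free abelian group. If $B$ is finitely generated, then $T$ is finite.*

*Proof.* Additive conjugacy classes are finite. Each element of $[B,B]_+$ lies in the commutator subgroup of an additive subgroup generated by finitely many classes. So $[B,B]_+\subseteq T$ by Lemma 6. Hence $T$ is the preimage of the torsion subgroup of $(B,+)/[B,B]_+$, and $Q=(B,+)/T$ is a torsion-free abelian group.

Let $\pi:B\to Q$ be the quotient map. By (S), $\pi(a*(mb))=m\,\pi(a*b)$ takes finitely many values as $m$ varies. So $\pi(a*b)=0$, that is,
$$\pi(a\circ b)=\pi(a)+\pi(b).$$
Therefore $T$ is an ideal and the two operations agree on $B/T$. Moreover, every element of finite multiplicative order lies in $T$.

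Conversely, let $t\in T$. The additive conjugates of the elements $\lambda_a(t)$, for $a\in B$, form a finite $\lambda$-invariant subset of $T$. By Lemma 6, they additively generate a finite sub-skew brace. So $t$ has finite multiplicative order.

Finally, if $B$ is finitely generated, then so is $(B,+)$, by Theorem 5. Then $[B,B]_+$ is finite by Lemma 6. Also $T/[B,B]_+$ is finite, being the torsion subgroup of a finitely generated abelian group. ∎

### The analogue of Neumann's theorem

The proof in [CFT] applies Neumann's BFC theorem to a semidirect product. We instead use Neumann's idea of choosing a largest orbit [N], which proves the result directly.

**Theorem 8** ([CFT, Theorem 4.2]). *A skew brace $B$ has (BS) if and only if $B*B$ and $[B,B]_+$ are finite.*

*Proof.* Suppose both are finite. Then $N=(B*B)+[B,B]_+$ is a finite normal subgroup of $(B,+)$ with abelian quotient. The map $B\to(B,+)/N$ is a homomorphism for both operations. So the functions (1) take their values in $N$, and $B$ has (BS).

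Conversely, assume (BS). Let $\Gamma$ be the group of additive automorphisms $b\mapsto g+\lambda_a(b)-g$, where $a,g\in B$. Its orbits have bounded size. Each of its elements fixes pointwise an additive subgroup of finite index, namely $\operatorname{Fix}^r(a)\cap C_g^+$.

Choose $u$ whose orbit $\Omega=\{\gamma_1(u),\dots,\gamma_s(u)\}$ is as large as possible. The common fixed subgroup $C$ of $\gamma_1,\dots,\gamma_s$ has finite index, so $B=C+R$ for some finite set $R$. For $c\in C$, the orbit of $c+u$ contains $c+\Omega$, and therefore equals it by maximality. Hence
$$-c+\gamma(c)\in\Omega-\Omega\qquad(c\in C,\ \gamma\in\Gamma).$$
For $b=c+t$ with $c\in C$ and $t\in R$, we have
$$-b+\gamma(b)=-t+\bigl(-c+\gamma(c)\bigr)+\gamma(t).$$
Each of the three terms ranges over a finite set. So $D=\{-b+\gamma(b):b\in B,\ \gamma\in\Gamma\}$ is finite.

The set $D$ is $\Gamma$-invariant, since $\delta(-b+\gamma(b))=-\delta(b)+(\delta\gamma\delta^{-1})(\delta(b))$. By Theorem 7, $\Gamma$ acts trivially on $B/T$, so $D\subseteq T$. Lemma 6 now shows that $\langle D\rangle_+$ is finite.

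Taking $\gamma$ inner shows that $D$ contains every additive commutator. It also contains $a*b=-b'+\lambda_a^{-1}(b')$, where $b'=-\lambda_a(b)$. Hence $[B,B]_+$ and $B*B$ are finite. ∎

## References

Theorem numbers refer to the arXiv versions where these are listed.

[CFT] I. Colazzo, M. Ferrara, M. Trombetti, *On derived-indecomposable solutions of the Yang–Baxter equation*, Publ. Mat. 69 (2025), 171–193. arXiv:2210.08598.

[CPV] R. Cascella, S. Properzi, A. Van Antwerpen, *Finiteness conditions on skew braces and solutions of the Yang–Baxter equation*, arXiv:2603.06177.

[GHV] M. Graña, I. Heckenberger, L. Vendramin, *Nichols algebras of group type with many quadratic relations*, Adv. Math. 227 (2011), 1956–1989.

[GV] L. Guarnieri, L. Vendramin, *Skew braces and the Yang–Baxter equation*, Math. Comp. 86 (2017), 2519–2534.

[JKV] E. Jespers, Ł. Kubat, A. Van Antwerpen, *The structure monoid and algebra of a non-degenerate set-theoretic solution of the Yang–Baxter equation*, Trans. Amer. Math. Soc. 372 (2019), 7191–7223. arXiv:1812.02026.

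[JKVV] E. Jespers, Ł. Kubat, A. Van Antwerpen, L. Vendramin, *Radical and weight of skew braces and their applications to structure groups of solutions of the Yang–Baxter equation*, Adv. Math. 385 (2021), 107767. arXiv:2001.10967.

[LV] V. Lebed, L. Vendramin, *On structure groups of set-theoretic solutions to the Yang–Baxter equation*, Proc. Edinb. Math. Soc. 62 (2019), 683–717. arXiv:1707.00633.

[LYZ] J.-H. Lu, M. Yan, Y.-C. Zhu, *On the set-theoretical Yang–Baxter equation*, Duke Math. J. 104 (2000), 1–18.

[MSTY] S. Mondal, P. Shumyatsky, M. Trombetti, M. K. Yadav, *Relative commuting probability and BFC-type results for finite skew braces*, arXiv:2609.16269.

[N] B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. 29 (1954), 236–248.

[So] A. Soloviev, *Non-unitary set-theoretical solutions to the quantum Yang–Baxter equation*, Math. Res. Lett. 7 (2000), 577–596.
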